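# Canonical finite-size corrections for lattice fermions, uniformly down to zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the difference between the canonical and grand-canonical free energy densities of an interacting insulator, uniformly in the temperature. The known result is $(2V)^{-1}\ln(2\pi s)$, where $V$ is the volume and $s$ the variance of the particle number. It holds at fixed temperature and fails when $s$ is of order one. We show that it is replaced by $-V^{-1}\ln[e^{-s}I_0(s)]$, or by a Skellam probability under doping, whenever the Lee-Yang zeros avoid a sufficiently wide annulus. For the half-filled Hubbard model at large fixed $U/t$ we prove this formula with a temperature-independent error $O(V^{-2+Ct/U})$. In one dimension the proof covers all temperatures and all large sizes, although the spin excitations are gapless. In any dimension it covers all large sizes for $T\ge Ct^2/U$, and all temperatures for $\ln V\le cU^2/t^2$. We also obtain the corrections to the energy and the spin susceptibility, and the effect of a quadratic particle-number constraint of any strength.

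## I. Introduction

Statistical ensembles agree in the thermodynamic limit, but simulations and cold-atom experiments deal with finite systems. The difference between fixing the particle number $\hat N$ and fixing the chemical potential is governed by the variance

$$s=\langle\hat N^2\rangle-\langle\hat N\rangle^2=V\chi_c/\beta .$$

Here $\chi_c$ is the grand-canonical charge susceptibility and $\beta=1/T$. Wang, Assaad, and Parisen Toldin [1] obtained by a saddle-point expansion

$$F_{\rm can}-F_{\rm gc}=\frac1{2V}\ln(2\pi s)+O(V^{-2}),\tag{1}$$

where $F$ is the free energy per site in units of $T$. Differentiation then gave $1/V$ corrections to the energy and to other observables.

Equation (1) cannot hold uniformly in the temperature. Its left-hand side is nonnegative, while in an insulator the logarithm tends to $-\infty$ as $T\to0$. If adding a particle costs an energy $\Delta$, the breakdown occurs already at $T\approx\Delta/\ln V$. Our aim is a formula that contains Eq. (1), remains valid through this crossover, and has nearly the same error. At half filling of the strongly coupled Hubbard model it reads

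$$F_{\rm can}-F_{\rm gc}=-\frac1V\ln\left[e^{-s}I_0(s)\right]+O\left(V^{-2+Ct/U}\right),\tag{2}$$

with $I_0$ a modified Bessel function. The range of validity is given in Theorem 2.

Ensemble corrections of order $1/V$ go back to Lebowitz, Percus, and Verlet [2], and were studied for lattice models in Ref. [3]. Rigorous versions for classical systems follow from cluster expansions [4,5]. These results concern a fixed temperature. The approach of the two ensembles to the ground state has been compared numerically [6].

Bessel functions are familiar from the canonical treatment of ideal hadron gases [7]. A recent lattice QCD study discusses both Eq. (1) and the ideal-gas Skellam law [8]. Our Theorem 1 uses the Fourier method of mod-discrete expansions [9]. The new point is that the law can be proved, uniformly in $T$, for interacting fermions whose charges move in a gapless spin background.

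Three earlier results bear on the proof. Ueltschi [10] proved analyticity of the Hubbard model for small $\beta t^2/U$. Grover [11] recently proved the Mott gap on any graph by an upper bound on the charge at real chemical potential. We use his bound and his doublon-holon loops. In one dimension, analyticity at every temperature is due to Araki [12], and general correlation-length bounds are given in Ref. [13].

Equation (2) requires more than these results provide. We need a lower bound on $s$, and a zero-free region in complex fugacity that extends almost to the edges of the Mott gap, down to $T=0$. The fermionic Lee-Yang theorem of Ref. [14] requires an external field and does not give this region.

Section II fixes the notation. Section III derives the correction from a zero-free annulus, for any model. Section IV treats the Hubbard model, and Sec. V summarizes. High temperatures are handled in the Appendix.

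## II. Particle-number projection

Let $\hat H$ conserve $\hat N$, and let $\hat Q=\hat N-N_*$ be the charge relative to an integer reference value. Brackets denote averages with weight $e^{-\beta(\hat H-\mu\hat Q)}$. As in Ref. [1], both free energies include the chemical-potential term. The canonical charge is $k=\langle\hat Q\rangle$, which we assume to be an integer. With $f(z)=\langle z^{\hat Q}\rangle$,

$$e^{-V(F_{\rm can}-F_{\rm gc})}=P(Q=k)=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{-ik\theta}f(e^{i\theta}).\tag{3}$$

We compare this probability with

$$S_k(s)=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{-s(1-\cos\theta)}\cos[k(\theta-\sin\theta)].\tag{4}$$

For $s\ge|k|$, this is the probability that the difference of two independent Poisson variables with means $(s\pm k)/2$ equals $k$ (the Skellam law). In particular, $S_0(s)=e^{-s}I_0(s)$. The quantity to be bounded is

$$\mathcal E=V(F_{\rm can}-F_{\rm gc})+\ln S_k(s).$$

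Since $|S_k-S_0|\le Ck^2s^{-7/2}$, for large $s$ and $k=O(s)$ we have

$$S_k(s)=(2\pi s)^{-1/2}[1+O(1/s)].\tag{5}$$

For bounded $s$ only finitely many $k$ matter, and $S_k(s)$ is continuous and positive on $s\ge|k|$. Hence there are constants $c,\epsilon>0$ such that

$$S_k(s)\ge c(1+s)^{-1/2}\qquad\text{for }|k|\le s+\epsilon(1+s).\tag{6}$$

To treat observables, we add to $\beta\hat H$ a source $\zeta\hat O$ that conserves $\hat N$.

## III. Finite-size corrections from a zero-free annulus: exact results

**Theorem 1.** There are absolute constants $R_*,c,C$ with the following property. Suppose that $f=e^g$, where $g$ is analytic on $1/R\le|z|\le R$, with $g(1)=0$ and $|g|\le A$. Put $\eta=A/R^2$. If $R\ge R_*$ and $\eta\le c(1+s)$, then

$$|\mathcal E|\le\frac{C\eta}{(1+s)^2}.\tag{7}$$

Suppose further that $g$ is analytic in the source for $|\zeta|\le\zeta_0$, with the same bound and normalization, and that $g(z,\zeta)=g(1/z,\zeta)$. Then $\mathcal E$ is analytic and obeys Eq. (7) for

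$$|\zeta|\le\zeta_1=c\,\zeta_0\min\{1,(1+s)R/A\}.$$

In both bounds $s$ is evaluated at $\zeta=0$.

To prove this, write $g=\sum_{q\neq0}a_q(z^q-1)$. The coefficients are real and satisfy $|a_q|\le AR^{-|q|}$. Moreover $k=\sum qa_q$ and $s=\sum q^2a_q$. Therefore

$$g(e^{i\theta})=-s(1-\cos\theta)+ik\sin\theta+u+iv,$$

$$u=\sum_{|q|\ge2}a_q[\cos q\theta-1+q^2(1-\cos\theta)],\qquad v=\sum_{|q|\ge2}a_q[\sin q\theta-q\sin\theta].$$

Taylor's formula gives $|u|\le C\eta\theta^4$ and $|v|\le C\eta|\theta|^3$.

We next check the condition in Eq. (6). The variance at real fugacity $r$ is $\sum q^2a_qr^q\ge0$. Apply this at $r$ and $1/r$, with $2\le r\le R/2$, and use $a_{\pm1}=(s\pm k)/2+O(\eta)$. The result is

$$|k|\le\frac{r^2+1}{r^2-1}\,s+Cr\eta .$$

Choosing first $r$ large and then $c$ small gives $|k|\le s+\epsilon(1+s)$.

The real part of the integrand in Eq. (3) is

$$e^{-s(1-\cos\theta)+u}\cos[k(\theta-\sin\theta)-v].$$

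We have $1-\cos\theta\ge2\theta^2/\pi^2$ and, for small $c$, $|u|\le(1+s)\theta^2/\pi^2$. Also $|\cos(a-v)-\cos a|\le|v|(|a|+|v|)$. The integrands of Eqs. (3) and (4) thus differ by at most

$$C\eta\,[\theta^4+(1+s)\theta^6]\,e^{-s\theta^2/\pi^2}.\tag{8}$$

The integral of this bound is $O(\eta(1+s)^{-5/2})$. Division by Eq. (6) gives a relative error $C\eta/(1+s)^2\le1/2$, which proves Eq. (7).

In the symmetric case, $k=v=0$ and $|s(\zeta)|\le CA/R$. For $|\zeta|\le\zeta_1$ the Schwarz lemma gives $|s(\zeta)-s|\le Cc(1+s)$. For small $c$, Eq. (4) then gives $|S_0(s(\zeta))-S_0(s)|\le S_0(s)/2$. The estimate (8) persists for complex $u$ and $s(\zeta)$, with a smaller constant in the exponent. This completes the proof. ∎

By Cauchy's estimate, the $j$th derivative of $\mathcal E$ obeys Eq. (7) with an extra factor $j!\,\zeta_1^{-j}$. The correction may therefore be differentiated. In the symmetric case,

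$$\langle\hat O\rangle_{\rm can}-\langle\hat O\rangle_{\rm gc}=\mathcal G(s)\,\partial_\zeta\ln s+\partial_\zeta\mathcal E,\qquad \mathcal G(s)=s\left[1-\frac{I_1(s)}{I_0(s)}\right].\tag{9}$$

The formulas of Ref. [1] correspond to $\mathcal G=1/2$. In fact $\mathcal G(s)\simeq s$ at small $s$, and $\mathcal G(s)=\frac12+\frac1{8s}+O(s^{-2})$ at large $s$. It thus overshoots $1/2$ and is not monotonic.

The simulations of Ref. [1] impose the constraint by adding $\lambda\hat Q^2$ to $\hat H$. In the symmetric case, uniformly in $\lambda>0$,

$$\ln\langle e^{-\beta\lambda\hat Q^2}\rangle=\ln\sum_{j\in\mathbb Z}e^{-\beta\lambda j^2}e^{-s}I_j(s)+O\left(\frac{\eta}{(1+s)^2}\right).\tag{10}$$

To see this, insert $\vartheta(\theta)=\sum_je^{-\beta\lambda j^2+ij\theta}$ in Eqs. (3) and (4). By the Jacobi triple product, $\vartheta$ is positive and decreases in $|\theta|$. Let $\theta_s=(1+s)^{-1/2}$ and $J_s=\int_{|\theta|\le\theta_s}\vartheta\,d\theta$. The main integral is at least $cJ_s$. Splitting at $\theta_s$ and using monotonicity, the error integral is at most $C\eta\theta_s^4J_s$. This gives Eq. (10).

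## IV. Hubbard model in the canonical ensemble

On a periodic $d$-dimensional lattice of even side $L$, with $V=L^d$, consider

$$\hat H=-t\sum_{\langle xy\rangle,\sigma}(\hat c^\dagger_{x\sigma}\hat c_{y\sigma}+{\rm H.c.})+\Delta\sum_x\hat q_x^2,\qquad \hat q_x=\hat n_x-1,\qquad\Delta=\frac U2.$$

Up to a constant, this is the model of Ref. [1]. We take $t>0$ and $\hat Q=\sum_x\hat q_x$, so that $\mu=0$ is half filling. We put $D=\Delta-|\mu|$ and $\hat M=\hat N_\uparrow-\hat N_\downarrow$.

**Theorem 2.** There are constants $C_0,C,L_0$, depending only on $d$, with the following property. Let $D\ge C_0t$ and $L\ge L_0$. Assume at least one of

- (a) $d=1$;
- (b) $T\ge C_0t^2/U$;
- (c) $V\le e^{\beta D/3}$.

Then

$$\left|F_{\rm can}-F_{\rm gc}+\frac1V\ln S_k(s)\right|\le\frac{\delta_V}{V},\qquad\delta_V=\frac CV\min\left\{e^{C\beta t},\,V^{Ct/D}\right\}.\tag{11}$$

At half filling, Eq. (10) holds with error $\delta_V$. The energy density $E=\langle\hat H\rangle/V$ and the spin susceptibility $\chi_s=\beta\langle\hat M^2\rangle/V$ obey

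$$E_{\rm can}-E_{\rm gc}=\frac{\mathcal G(s)}V\,\partial_\beta\ln s+O(U\delta_V/V),\tag{12}$$

$$\chi_{s,\rm can}-\chi_{s,\rm gc}=-\frac{\beta\,\mathcal G(s)}{Vs}\,\partial_\zeta^2s+O(\beta\delta_V/V),\tag{13}$$

where the source in Eq. (13) is $\zeta\hat M$.

At fixed temperature, Eqs. (5) and (11) prove Eq. (1) with its stated error. The second entry of the minimum gives Eq. (2). At half filling, (b) or (c) holds at every temperature once $\ln V\le U^2/(6C_0t^2)$.

The power $1/V$ in $\delta_V$ cannot be improved. For $t=\mu=0$ the sites are independent, and the Edgeworth expansion gives $\mathcal E=3/(8V)+O(V^{-2})$.

### A. Preliminaries

From now on, constants depend only on $d$ and may change from line to line. Define

$$\Gamma=e^{1+\beta t}.$$

Since $\Gamma\ge e$, constants can be absorbed in powers of $\Gamma$. The range $\beta D\le K$, with $K$ a large constant, is treated in the Appendix. For $\beta D>K$, taking $K,C_0\ge2n_*$ ensures

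$$e^{\beta D}\ge\Gamma^{n_*}.\tag{14}$$

We assume Eq. (14) in the rest of this section. The exponent $n_*$ is fixed last, and no other exponent depends on it.

We use Eq. (9) of Ref. [11]. Consider the model on any finite graph with $V$ sites, and let $t_*$ be the norm of the matrix of hopping magnitudes. If $\Delta>(1+\sqrt2)t_*$ and $|\mu|<\Delta_*=[(\Delta-t_*)^2-2t_*^2]^{1/2}$, then

$$\langle|\hat Q|\rangle\le V\,\frac{1+(\Delta-t_*)/\Delta_*}{e^{\beta(\Delta_*-|\mu|)}-1}.$$

For subgraphs of our lattice $t_*\le2dt$, and for large $C_0$ we have $\Delta_*\ge\Delta-3dt$. Let $Z(r)={\rm Tr}\,r^{\hat Q}e^{-\beta\hat H}$ and $\bar r=\max(r,1/r)$. At fugacity $r$, provided that $\bar r\le e^{\beta\Delta}\Gamma^{-4d}$, it follows that

$$\langle|\hat Q|\rangle\le V\Gamma^{3d}e^{-\beta\Delta}\bar r,\qquad \ln\frac{Z(r)}{Z(1)}\le V\Gamma^{3d}e^{-\beta\Delta}\bar r.\tag{15}$$

The second bound is the integral of the first over $\ln r$.

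Let $\hat O$ be either $\hat H/U$ or $\hat M$, and set

$$Z_L(z,\zeta)={\rm Tr}\,z^{\hat Q}e^{-\beta\hat H-\zeta\hat O}.$$

The map $\hat c_{x\sigma}\to(-1)^x\hat c^\dagger_{x,-\sigma}$ preserves $\hat H$ and $\hat M$ and reverses $\hat Q$. Hence $Z_L(z,\zeta)=Z_L(1/z,\zeta)$. Define the domains

$$\mathcal D_n=\left\{(z,\zeta):\ \big|\ln|z|\big|\le\beta\Delta-n\ln\Gamma,\ \ |\zeta|\le\Gamma^{-n}\right\}.$$

On $\mathcal D_n$, the real chemical potential $\mu'=\beta^{-1}\ln|z|$ satisfies $\Delta-|\mu'|\ge nt$.

**Proposition.** In cases (a) and (b) there is an exponent $n=n(d)$ such that, for $L\ge\Gamma^n$, one has $Z_L=e^{V\phi_L}$ on $\mathcal D_n$. The function $\phi_L$ is analytic, converges to a limit $\phi_\infty$, and satisfies

$$|\phi_L-\phi_L(1,0)|\le C,\qquad|\phi_L-\phi_\infty|\le Ce^{-L/\Gamma^n}.\tag{16}$$

### B. 1D model

We prove the Proposition in case (a). The idea is that a bond crossed by no hop cuts the chain, and that such bonds are never far apart.

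*Loop representation.* Take an open chain of $\ell$ sites with hopping $t'\le2t$. Let $\zeta=0$ and $z=e^{\beta\mu'}$, with $\Delta-|\mu'|\ge32t$. Expand in the hopping, ordering the creation operators first by spin and then by site. Every periodic history then has positive weight. On a ring the closing bond introduces signs, and there we take the absolute values of the weights.

Each hop moves a doublon ($q=1$) or a holon ($q=-1$), or creates or annihilates one of each. Following doublons forward and holons backward in imaginary time gives a set $\omega$ of disjoint self-avoiding loops [11]. A loop $\gamma$ has $h(\gamma)$ hops, total duration $|\gamma|$, and winding number $Q(\gamma)$, with $\beta|Q(\gamma)|\le|\gamma|$.

Each hop also joins the ends of two singly occupied segments, so these segments form spin loops, as in Refs. [15,16]. The two spins are equal when a charge moves. They are opposite when a pair is created or annihilated, which is exactly when the spin line reverses its time direction. A closed line has an even number of reversals, so each spin loop admits two assignments. With $\mathcal L(\omega)$ spin loops, the weight of $\omega$ is

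$$2^{\mathcal L(\omega)}\prod_{\gamma\in\omega}(t')^{h(\gamma)}e^{-\Delta|\gamma|}z^{Q(\gamma)},\tag{17}$$

with Lebesgue measure on the hopping times.

*Comparison with independent loops.* Add a loop $\gamma$ to $\omega$. At most $h(\gamma)$ spin loops of the new configuration pass through its hops, and all the others were already present. Therefore

$$\mathcal L(\omega\cup\gamma)\le\mathcal L(\omega)+h(\gamma).$$

Consider the Poisson process of loops with intensity

$$\nu(d\gamma)=(2t')^{h(\gamma)}e^{-\Delta|\gamma|}z^{Q(\gamma)}d\gamma.$$

Relative to this process, the measure (17) has density proportional to $2^{\mathcal L(\omega)-\sum h(\gamma)}$ on disjoint configurations, and zero otherwise. This density is bounded and decreases when a loop is added.

The Harris inequality states that increasing functions of a Poisson process are positively correlated ([17], Theorem 20.4). Hence the increasing event that every bond is used is no more likely under Eq. (17) than under the Poisson process.

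To bound its probability, root a loop with $h$ hops at a crossing of a given bond. There are at most $4^h$ choices of spatial and temporal directions. The root time and $h-1$ durations determine the last duration, which is shorter than $\beta$. The $\nu$-mass of these loops is thus at most

$$\beta(8t')^h(\Delta-|\mu'|)^{1-h}\le m\,2^{-h},\qquad m=32\ln\Gamma.$$

Put $p=e^{-m}$ and $J=\lceil6m\rceil$. Mark every $J$th bond, which gives $N_b\ge\ell/J-2$ marked bonds. Let $j(\gamma)$ count the marked bonds used by $\gamma$.

Loops with $j=1$ avoid each marked bond independently, with probability at least $p$. Loops with $j\ge2$ have $h\ge(j-1)J$, so $h\ge J$ and $j\le h/2$. Let $\mathcal N$ be the sum of $j$ over the latter loops. The exponential formula for Poisson processes gives

$$\ln\mathbb E\,2^{\mathcal N}\le N_b\sum_{h\ge J}m\,2^{-h/2}\le pN_b/2.$$

Since $p\le1/2$, we obtain

$$P(\text{every bond is used})\le\mathbb E(1-p)^{N_b-\mathcal N}\le e^{-pN_b/2}\le2e^{-\kappa\ell},\qquad\kappa=\frac p{2J}.\tag{18}$$

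Note that $\kappa\ge\Gamma^{-C}$.

*Block weights.* Let $Y_\ell(z,\zeta)$ be the partition function of the open chain. Let $w_\ell$ be the part of $Y_\ell$ in which every bond is used, with $w_1=Y_1$. Let $w^\circ_\ell$ be the corresponding part for the ring.

At $(z,\zeta)=(1,0)$, positivity and the norm $2t$ of a bond term give $Y_aY_b\le Y_{a+b}\le\Gamma^2Y_aY_b$. Hence $\Lambda=\lim Y_\ell(1,0)^{1/\ell}$ exists, and

$$\Gamma^{-2}\le Y_\ell(1,0)\Lambda^{-\ell}\le1.\tag{19}$$

At complex $(z,\zeta)$, the modulus of a history's weight is at most $e^{|\zeta|\ell}$ times its weight at $(|z|,0)$ with $t'=t(1+|\zeta|/\beta U)$. Changing $t'$ back to $t$ in the partition function costs at most another factor $e^{|\zeta|\ell}$. Opening the ring costs at most $\Gamma^4$. Equations (15), (18), and (19) therefore give, on $\mathcal D_{n_1}$ with $n_1$ large enough,

$$|w_\ell|\le2e^{-\kappa\ell/2}\Lambda^\ell,\qquad|w_\ell^\circ|\le2\Gamma^4e^{-\kappa\ell/2}\Lambda^\ell.\tag{20}$$

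*Renewal equation.* The remaining step is a quantitative version of Kendall's renewal argument [18]. Put $W(y)=\sum_{\ell\ge1}w_\ell(y/\Lambda)^\ell$, and let $W_0$ be its value at $(z,\zeta)=(1,0)$. Cutting at the unused bonds gives, with $Y_0=1$,

$$\sum_{\ell\ge0}Y_\ell(y/\Lambda)^\ell=\frac1{1-W(y)},\qquad Z_L=w_L^\circ+\sum_{j=1}^Lj\,w_jY_{L-j}.\tag{21}$$

In the second identity, $j$ is the length of the block containing a fixed site. No signs occur in this sum, because a ring with an unused bond is an open chain.

By Eqs. (19) and (21), $W_0(1)=1$. The coefficients of $W_0$ are nonnegative, and the first is at least $\Gamma^{-2}$. For $|y|\le1$ it follows that

$${\rm Re}[1-W_0(y)]\ge\Gamma^{-2}(1-{\rm Re}\,y)\ge\tfrac12\Gamma^{-2}|1-y|^2 .$$

The function $\Phi=(1-W_0)/(1-y)$ satisfies $\Phi(1)\ge1$. By Eq. (20), $|\Phi'|\le A'=C\kappa^{-3}$ on $|y|\le e^{\kappa/4}$. Distinguishing whether $|1-y|$ exceeds $1/(2A')$, we get $|\Phi|\ge1/(4A'\Gamma^2)$ on the unit disc. With $\varepsilon=1/(8A'^2\Gamma^2)$, the derivative bound then gives

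$$|1-W_0(y)|\ge\varepsilon|1-y|\qquad\text{for }|y|\le1+\varepsilon.$$

On this disc, $|W|\le C/\kappa$ throughout $\mathcal D_{n_1}$. Cauchy's bounds for the coefficients of $z^q\zeta^j$ give

$$|W-W_0|\le C\kappa^{-1}\Gamma^{n_1-n}\qquad\text{on }\mathcal D_n,\ n>n_1.$$

Choose $n$ so that this is at most $\varepsilon^2/8$. By Rouché's theorem, $1-W$ has exactly one zero $y_0(z,\zeta)$ in the disc. The zero is simple, is analytic in $(z,\zeta)$, and obeys $|y_0-1|<\varepsilon/4$.

Equation (21) and the residue theorem now give

$$\frac{Z_L-w^\circ_L}{\Lambda^L}=\oint\frac{dy}{2\pi i}\,\frac{W'(y)\,y^{-L}}{1-W(y)}=y_0^{-L}+O\left(\kappa^{-2}\varepsilon^{-2}(1+\varepsilon)^{-L}\right),$$

where the contour is a small circle around the origin. Together with Eq. (20), this yields

$$Z_L=(\Lambda/y_0)^L\left[1+O(\Gamma^Ce^{-\varepsilon L/4})\right].$$

Since $\varepsilon\ge\Gamma^{-C}$, enlarging $n$ proves Eq. (16) with $\phi_\infty=\ln(\Lambda/y_0)$. ∎

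### C. Model in any dimension

We prove the Proposition in case (b). This extends the expansion of Ref. [10] to the whole annulus. We use Cauchy estimates in the couplings, as in Ref. [19].

Let $B$ be a connected set of bonds with vertex set $X$, so that $|X|\le2|B|$. Multiply the hopping on each bond $b\in B$ by $u_b$, and call the partition function of this finite graph $Z_B(u)$. For $\rho>1$ define

$$w(B)=\prod_{b\in B}\oint_{|u_b|=\rho}\frac{du_b}{2\pi i\,u_b(u_b-1)}\;Z_B(u).\tag{22}$$

Each integral takes the difference between $u_b=1$ and $u_b=0$. Traces of even operators on disjoint sets factorize, so inclusion-exclusion gives

$$Z_L=\sum_{\{B_i\}}Z_{\rm at}^{\,V-\sum_i|X_i|}\prod_iw(B_i).\tag{23}$$

The sum runs over families of vertex-disjoint connected sets, and $Z_{\rm at}$ is the single-site partition function. On $\mathcal D_n$ with $n$ large, $|Z_{\rm at}-2|\le1$.

We bound $Z_B(u)={\rm Tr}\,e^{-\hat A}$ by $4^{|X|}\|e^{-{\rm Re}\hat A}\|$, where ${\rm Re}\hat A$ is the Hermitian part. The on-site source terms contribute at most $e^{|X|}$. The rest of ${\rm Re}\hat A/\beta$ is a Hubbard Hamiltonian with chemical potential $\mu'$ and real hoppings $|\tau_b|\le2\rho t$.

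Following Anderson [20], assign to each bond a fraction $1/(2d)$ of the nonnegative energy $\Delta q^2-\mu'q$ of its two ends. The resulting two-site operator conserves charge.

- At charge $\pm2$ it is nonnegative.
- At charge $\pm1$ it is at least $(\Delta-|\mu'|)/(2d)-|\tau_b|$. This is nonnegative for $n\ge4d\rho$.
- At charge $0$ the chemical potential drops out. The singlet couples with amplitude $2\tau_b$ to a state of energy $\Delta/d$, so the operator is at least $-4d\tau_b^2/\Delta$.

For $C_0\ge\rho^2$, condition (b) thus gives $|Z_B(u)|\le(4e)^{|X|}e^{32d|B|}$. By Eq. (22),

$$|w(B)Z_{\rm at}^{-|X|}|\le(C/\rho)^{|B|}\qquad(\rho\ge2),$$

with $C$ independent of $\rho$.

We apply the Kotecký-Preiss theorem [21] in the following form. If the normalized weights are bounded by $\epsilon_0^{|B|}$ with $\epsilon_0$ small, then $\ln(Z_L/Z_{\rm at}^V)$ is an absolutely convergent sum over clusters. The clusters that contain a given site and at least $j$ bonds contribute at most $C\epsilon_0^{j/2}$.

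Fix $\rho$ large enough for this to apply. Clusters with fewer than $L$ bonds are the same on the torus as on $\mathbb Z^d$. Equation (16) follows. ∎

### D. Charge susceptibility

We show that in cases (a) and (b), for $L\ge\Gamma^C$,

$$\Gamma^{-C}\,Ve^{-\beta D}\le s\le\Gamma^{C}\,Ve^{-\beta D}.\tag{24}$$

Let $R_0=e^{\beta\Delta}\Gamma^{-n}$ and expand

$$\phi_L(z,0)-\phi_L(1,0)=\sum_{q\ge1}\alpha_q^L(z^q+z^{-q}-2).$$

Equation (16) gives $|\alpha_q^L|\le CR_0^{-q}$ and $|\alpha_1^L-\alpha_1^\infty|\le CR_0^{-1}e^{-L/\Gamma^n}$.

To bound $\alpha_1^L$ from below, take an auxiliary torus at $\mu=0$. Its side $\ell$ is even with $\Gamma^{n_2}\le\ell\le2\Gamma^{n_2}$, where $n_2>n$, and its volume is $V'=\ell^d$. By Eq. (14), $V'/R_0$ is small. Expanding the exponential in Eq. (3) gives

$$P(Q=1)=V'\alpha_1^\ell+O(V'^2/R_0^2).$$

Now delete the bonds at one site. This changes the partition function of each charge sector by at most a factor $e^{\pm4d\beta t}$. The isolated site has charge one with probability at least $e^{-\beta\Delta}/4$. By Eq. (15), the rest is neutral with probability at least $1/2$. Hence

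$$P(Q=1)\ge\Gamma^{-8d}e^{-\beta\Delta}/8.$$

Combining these estimates, for $L\ge\ell$ we get

$$e^{\beta\Delta}\alpha_1^L\ge\frac{\Gamma^{-8d}}{8V'}-C\Gamma^ne^{-\ell/\Gamma^n}-CV'\Gamma^{2n}e^{-\beta\Delta}.$$

The second term is negligible against the first for large $n_2$, uniformly in $\Gamma\ge e$. The third is then negligible for large $n_*$. Thus $\alpha_1^L\ge\Gamma^{-C}e^{-\beta\Delta}$.

Finally,

$$s=2V\sum_{q\ge1}q^2\alpha_q^L\cosh(q\beta\mu).$$

The terms with $q\ge2$ contribute $O(V\Gamma^{2n}e^{-2\beta D})$, which is negligible by Eq. (14). This proves Eq. (24).

### E. Proof of Theorem 2

It suffices to bound $\mathcal E$ by $\delta_V$ and, at half filling, to do the same for its first two $\zeta$ derivatives. Equation (12) then follows from Eq. (9) with $\partial_\beta=U\partial_\zeta$. Equation (13) follows from a second derivative, since $\partial_\zeta s=0$ by spin symmetry. Equation (10) comes with each application of Theorem 1.

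*Small volumes, $V\le e^{\beta D/3}$.* Put $r_*=e^{\beta\Delta}\Gamma^{-4d}/V$. Equation (15) gives $Z(r_*^{\pm1})\le2Z(1)$. The partition function $Z^{(Q)}$ of each charge sector therefore satisfies $Z^{(Q)}\le2Z(1)r_*^{-|Q|}$.

For $|z|^{\pm1}\le r_*/100$, the sectors $Q\ne0$ contribute at most $4Z(1)/99$ in total. Both choices of $\hat O$ commute with $\hat H$ and have norm $O(V)$. A source $|\zeta|\le c/V$ thus changes each $Z^{(Q)}$ by at most a tenth. Hence $|Z_L(z,\zeta)/Z^{(0)}-1|\le1/2$ on this domain.

Theorem 1 applies with $A=C$, $R=r_*e^{-\beta|\mu|}/100$, and $\zeta_1\ge c/V$. The error and its first two derivatives are at most

$$CV^2\eta\le C\Gamma^{8d}V^4e^{-2\beta D}\le e^{-\beta D/3}\le1/V.$$

*Large volumes, $V>e^{\beta D/3}$.* Here (a) or (b) holds. By Eq. (14), $L$ is large enough for the Proposition and for Eq. (24).

Apply Theorem 1 to $f(z)=Z_L(e^{\beta\mu}z,\zeta)/Z_L(e^{\beta\mu},\zeta)$, with $A=CV$ and $R=e^{\beta D}\Gamma^{-n}$. Equation (24) gives

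$$\eta/s\le\Gamma^Ce^{-\beta D}\le c,\qquad\eta/s^2\le\Gamma^C/V,\qquad\zeta_1\ge\Gamma^{-C}.$$

The error and its first two derivatives are therefore at most $\Gamma^C/V$. Since $\beta<3\ln V/D$, we also have $e^{C\beta t}\le V^{3Ct/D}$. Together with the Appendix, this proves Theorem 2. ∎

## V. Summary

We have replaced the logarithmic correction of Ref. [1] by a formula that remains valid down to zero temperature. It involves only the grand-canonical charge susceptibility, and it holds for any model that satisfies the annulus condition of Theorem 1.

For the strongly coupled Hubbard model, the error in the free energy density is $O(V^{-2})$ at fixed temperature. At half filling it is $O(V^{-2+Ct/U})$ uniformly in temperature. In cases (a) and (b), Eq. (24) locates the crossover $s\approx1$ at

$$T=\frac U{2\ln V}\left[1+O\left(\frac tU+\frac1{\ln V}\right)\right].$$

Across it, the factor $1/2$ in the corrections to the energy and spin susceptibility becomes the function $\mathcal G(s)$.

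The threshold $C_0$ is large and has not been optimized. The theorem therefore does not reach the coupling $U=4t$ simulated in Ref. [1], and it does not address metals. For $d\ge2$ it leaves open the region where both $T<C_0t^2/U$ and $V>e^{\beta D/3}$, in which long-range spin correlations would have to be controlled.

## Appendix: High temperatures

Let $\beta D\le K$. For $|\zeta|\le1$, the dimensionless hopping is at most $\epsilon_1=(K+1)/C_0$. This is as small as we wish, because $C_0$ is chosen after $K$.

Put $z=e^{\beta\mu+i\theta}$ with $|{\rm Im}\,\theta|\le1$. In Eq. (22) take $\rho=1/\epsilon_1$ and bound the hopping by its norm. Since $\Delta q^2-\mu q\ge0$, this gives $|w(B)|\le(C\epsilon_1)^{|B|}$.

At $\zeta=0$,

$$Z_{\rm at}=2+ae^{i\theta}+be^{-i\theta},\qquad e^{-K}\le\max(a,b)\le1.$$

The single-site variance is thus bounded below. Also $|Z_{\rm at}(\theta)|\le(1-c\theta^2)Z_{\rm at}(0)$ for real $|\theta|\le\pi$.

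For $\theta$ and $\zeta$ in fixed small complex discs, $|Z_{\rm at}|\ge1$, and the cluster expansion gives

$$\ln Z_L=V[\ln Z_{\rm at}+O(\epsilon_1^{1/2})].$$

For small $\epsilon_1$, Cauchy's estimates yield $cV\le s\le CV$ and

$$\ln f(e^{i\theta})=ik\theta-s\theta^2/2-i\kappa_3\theta^3/6+O(V\theta^4),\qquad\kappa_3=O(V).$$

The quadratic term dominates the higher ones for $|\theta|\le\theta_1$, with $\theta_1$ independent of $\epsilon_1$.

For the remaining real $\theta$, take absolute values in Eq. (23). A vertex set $X$ is covered by at most $2^{d|X|}$ bond sets, each with at least $|X|/2$ bonds. Therefore

$$|Z_L|\le(|Z_{\rm at}|+C\epsilon_1^{1/2})^V.$$

For small $\epsilon_1$ and $\zeta$, this gives $|f|\le e^{-cV}$ on $\theta_1\le|\theta|\le\pi$.

Laplace's method now gives $P(Q=k)=(2\pi s)^{-1/2}[1+O(1/V)]$, since the term linear in $\kappa_3$ is odd and integrates to zero. As $|k|\le V\le Cs$, Eq. (5) yields $\mathcal E=O(1/V)$ for $L\ge L_0$.

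At half filling the same estimates hold in a fixed complex disc of $\zeta$, so they can be differentiated. They also give

$$|f(e^{i\theta})-e^{-s(1-\cos\theta)}|\le CV\theta^4e^{-cV\theta^2}.$$

The argument of Sec. III then proves Eq. (10) with error $O(1/V)$.
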